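\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}\\}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Global Behavior of a Model of Resource Allocation]{Global Behavior of a Stochastic Model of Resource Allocation with Several Types of Resources}
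\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fromion, Robert and Zaherddine have found three asymptotic regimes in a stochastic chemical reaction network modeling the stringent response of bacteria. They proved an averaging principle for each regime, under restrictions on the initial state, and conjectured that the three regimes persist with $J$ types of resources and products of random length.

We study this extended network, with a geometric length. It contains the original one. We prove a single averaging principle, valid for all parameters and all initial states, which follows the network through its changes of regime. The three conjectured regimes exist and are locally stable. If at most one resource is scarce, which is always the case in the original model, the equilibrium attracts every initial state, the approximation is uniform in time and the invariant distribution concentrates on the equilibrium. With two scarce resources this is false. There are parameters in the optimal sequestration regime for which the limit has a periodic orbit, and the invariant distribution gives an exponentially small weight to a neighborhood of the unique, stable, equilibrium.
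\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the long-run behavior of a stochastic chemical reaction network in which $N$ machines, the $R$-particles, turn a flow of resources into products, and are sequestered when resources are lacking. The network was introduced by Fromion, Robert and Zaherddine~\cite{FRZ} as a model of the {\em stringent response}, the regulation of translation in starving bacteria.

\subsection{A Chemical Reaction Network}
A free $R$-particle (a ribosome) binds to an $M$-particle (an mRNA) and, after an initiation phase, starts to assemble a product (a protein). There are $J$ types of resources $\mathcal Q_j$ (amino acids). A resource of type $j$ is carried by a supplier $\mathcal U_j$ (a tRNA), with which it forms a complex $\mathcal V_j$. The letters of a product are i.i.d.\ with distribution $(p_j)$, and after each letter the assembly continues with probability $\theta\in[0,1)$. Write $\mathcal I$ for an $R$-particle in initiation, $\mathcal L_j$ for one which waits for type $j$, and $\mathcal S$ for a sequestered one. The reactions are
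\begin{gather*}
\emptyset\rightleftharpoons\mathcal Q_j,\qquad \mathcal Q_j+\mathcal U_j\rightharpoonup\mathcal V_j,\qquad \mathcal R+\mathcal M\rightharpoonup\mathcal I\rightharpoonup\mathcal L_j,\\
\mathcal L_j+\mathcal V_j\rightharpoonup\mathcal U_j+\mathcal L_{j'},\qquad
\mathcal L_j+\mathcal V_j\rightharpoonup\mathcal U_j+\mathcal R+\mathcal M+\mathcal P,\\
\mathcal R+\mathcal U_j\rightharpoonup\mathcal S+\mathcal U_j,\qquad\mathcal S\rightharpoonup\mathcal R.
\end{gather*}
The model of~\cite{FRZ} is the case $J=1$, $\theta=0$.

\subsection{The Three Regimes and a Fourth One}
The main result of~\cite{FRZ}, Theorem~4 there, distinguishes three regimes. In the {\em stable} regime resources are in excess. Under {\em optimal sequestration} they are scarce, but the number of waiting $R$-particles is $O(1)$. Under {\em saturation} this number is of the order of $N$.

Each case assumes that the initial state already has the orders of magnitude of its regime. For optimal sequestration it must also lie in an unspecified neighborhood of the equilibrium. The critical parameters and the invariant distribution are not treated. In Section~1.2 of~\cite{FRZ} it is conjectured that the three regimes also exist with $J$ types and i.i.d.\ sequences of random length.

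Call a resource {\em scarce} if its input could not feed the $N$ particles working at full speed. Our results, stated precisely in Section~\ref{Model}, are as follows.
\begin{enumerate}
\item One averaging principle holds for every $J$, all parameters and every initial state (Theorem~\ref{ThAv}).
\item The conjecture holds for a geometric length. Unless two scarce resources are tied for the worst supply, there is a unique equilibrium, it is asymptotically stable, and it is of one of the three kinds (Theorem~\ref{ThReg}).
\item With at most one scarce resource, this equilibrium gives the long-run behavior from any initial state, and the limit of the invariant distribution (Theorem~\ref{ThGlob}). This covers the model of~\cite{FRZ} for all its parameters, the critical ones included.
\item The assumption of~(c) cannot be dropped. With two scarce resources there is a fourth, oscillating, regime. The number of waiting particles can then be of the order of $N$ in steady state, although the condition for optimal sequestration holds (Theorem~\ref{ThOsc}).
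\end{enumerate}
The reason for~(d) is a delay. Particles which queue for the second resource consume the first one late, and the regulation reacts to this late signal by overshooting.

We do not treat non-geometric lengths. In case~(d) we do not identify the limit of the invariant distribution, and we make no claim that the parameters of our example are biologically realistic.

\subsection{Stochastic Averaging Principles}
The standard approach to averaging for jump processes is that of Kurtz~\cite{Kurtz}; see~\cite{Ball,Kang} for reaction networks. In~\cite{FRZ} it is combined with couplings which keep the process inside one regime. Laurence and Robert~\cite{LR} have since analyzed a phosphorylation network, also regime by regime, leaving basins of attraction aside. The tRNA pools under a limited supply of several amino acids were studied, from a biophysical point of view, by Elf and Ehrenberg~\cite{Elf}.

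Our proofs use three ingredients.
\begin{enumerate}
\item The same slow variables serve in all regimes. They extend the observation, basic in antithetic control~\cite{Briat}, that the difference of two species which annihilate each other is not affected by the annihilation. A monotonicity argument then replaces the couplings. The initial layer is described by a projection along the fast flow, as in Katzenberger~\cite{Katz}.
\item An energy function, of the kind used for Li\'enard equations, decreases as long as no particle queues for a resource other than the worst supplied one.
\item For the fourth regime we compare the exponential costs of leaving two attractors, following the idea of Freidlin and Wentzell~\cite{FW}. The estimates needed are proved directly.
\end{enumerate}

\subsection{Organization of the Paper}
Section~\ref{Model} defines the process and its limit and states the theorems. Section~\ref{SecAv} proves the averaging principle. Section~\ref{SecReg} deals with the three regimes and their global stability, and Section~\ref{SecOsc} with the fourth regime.

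\section{Stochastic Model}\label{Model}

\subsection{Notations and Scaling Conditions}
The constants $a_j$, $\delta_j$, $\alpha_j$, $\beta_j$, $\gamma_j$, $p_j$, for $1\le j\le J$, and $b$, $\sigma$, $\kappa$ are positive, with $\sum_jp_j=1$. The mean length of a product is $m=1/(1-\theta)$. The total numbers of $R$-particles, $M$-particles and suppliers of type $j$ are $N$, $M^0_N$ and $U^0_{N,j}$, with
\[
M^0_N/N\to C_M>1,\qquad U^0_{N,j}/N\to C_j>0 .
\]
We put
\[
\lambda_j=\frac{a_j}{mp_j},\qquad c_j=\frac{C_j}{mp_j},\qquad k_j=\frac{mp_j}{1+m\theta p_j}\in(0,1],
\]
and label the types so that $\lambda_1\le\dots\le\lambda_J$. Type $j$ is {\em scarce} if $\lambda_j<b$. A bar denotes division by $N$, $|\cdot|$ is the $\ell^1$-norm and $\one=(1,\dots,1)$. The index $N$ is often omitted from the coordinates.

\subsection{A Markovian Representation}
The state is $X_N=(S,R,L,Q,U)\in\N^{2+3J}$. With
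\[
I=N-S-R-|L|,\quad V_j=U^0_{N,j}-U_j,\quad G=\sum_j\gamma_jU_j,\quad H=\kappa(M^0_N-N+R+S),
\]
the transitions given by the law of mass action are
\begin{equation}\label{Rates}
\begin{array}{lll}
\text{input}& e_{Q_j}& a_jN\\
\text{degradation}& -e_{Q_j}&\delta_jQ_j\\
\text{charging}&-e_{Q_j}-e_{U_j}&\alpha_jQ_jU_j\\
\text{elongation}&e_{U_j}-e_{L_j}+e_{L_{j'}}\quad&\theta p_{j'}\beta_jL_jV_j\\
\text{termination}&e_{U_j}-e_{L_j}+e_R&(1-\theta)\beta_jL_jV_j\\
\text{pairing}&-e_R&HR\\
\text{initiation}&e_{L_j}&bp_jI\\
\text{sequestration}\quad&e_S-e_R&GR\\
\text{release}&e_R-e_S&\sigma S.
\end{array}
\end{equation}
Elongations and terminations are called {\em steps}. For $J=1$ and $\theta=0$ this is the process of~\cite{FRZ}, with
\[
(a_1,\delta_1,\alpha_1,\beta_1,\gamma_1,b,\sigma,\kappa)=(\kappa_{0Q},\kappa_{Q0},\kappa_{QU},\kappa_{LR},\kappa_{RS},\kappa_{IL},\kappa_{SR},\kappa_{RI}).
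\]

Each $Q_j$ is dominated by an $M/M/\infty$ queue with input rate $a_jN$ and service rate $\delta_j$, and the other coordinates are bounded. For large $N$, the state where $S$, $R$, $L$, $Q$ and $V$ vanish can be reached from any state. There is therefore a unique invariant distribution. We denote by $X_N(\infty)$ a random variable with this distribution; the sequence $(\ol X_N(\infty))$ is tight.

\subsection{The Limiting Dynamical System}
For $x=(s,r,\ell,q,u)$, define
\begin{gather*}
i=1-s-r-|\ell|,\quad v_j=C_j-u_j,\quad g=\sum_j\gamma_ju_j,\quad h=\kappa(C_M-1+s+r),\\
\rho=\frac{h}{g+h},\qquad z_j=\frac{q_j+v_j-\ell_j}{mp_j},\qquad y_j=z_j-\theta|\ell| .
\end{gather*}
Let $\cX=\{x\in\R_+^{2+3J}:i\ge0,\ v_j\ge0\ \forall j\}$ and
\[
\cM=\{x\in\cX: r=0,\ \ell_jv_j=q_ju_j=0\ \forall j\}.
\]
A point of $\cM$ is determined by $(i,z)$, since on this set
\begin{equation}\label{Param}
\ell_j=mp_jz_j^-,\qquad q_j=mp_j(z_j-c_j)^+,\qquad u_j=mp_j(c_j-z_j^+)^+ .
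\end{equation}

\begin{definition}
A {\em fluid path} is a locally Lipschitz function $(x(t))$ with values in $\cM$ such that, almost everywhere,
\begin{equation}\label{ODE}
\begin{cases}
\dot y_j=\lambda_j-bi-\delta_j(z_j-c_j)^+,&1\le j\le J,\\
\dfrac{\diff i}{\diff t}=\rho\,(\psi+\sigma s)-bi,&\text{where }\psi=bi-\dfrac{\diff|\ell|}{\diff t}.
\end{cases}
\end{equation}
\end{definition}
For $J=1$ and $\theta=0$ this is the planar system
\[
\dot z=\lambda_1-\delta_1(z-C_1)^+-b(1-s-z^-),\qquad \dot s=\frac{g}{g+h}(\psi+\sigma s)-\sigma s,
\]
with $\psi=\lambda_1$ if $z<0$ and $\psi=b(1-s)$ otherwise. In the regions $z>C_1$, $0<z<C_1$ and $z<0$ it gives the equations of Theorems~14, 15 and~17 of~\cite{FRZ}. A path may cross from one region to another. This happens under saturation too: if $s(0)>1-\lambda_1/b$ and $\ell(0)$ is small, then $\ell$ hits $0$, and the equation of Theorem~17 of~\cite{FRZ} is valid only up to that time.

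An initial state outside $\cM$ first follows the bimolecular reactions alone. With $B=\sum_j\beta_j\ell_jv_j$, their equations are
\begin{equation}\label{Layer}
\begin{gathered}
q_j'=-\alpha_jq_ju_j,\qquad u_j'=\beta_j\ell_jv_j-\alpha_jq_ju_j,\qquad \ell_j'=\theta p_jB-\beta_j\ell_jv_j,\\
s'=gr,\qquad r'=(1-\theta)B-(g+h)r.
\end{gathered}
\end{equation}
This flow leaves $\cX$ invariant and preserves $y$. Along it, $q_j$, $q_j+v_j$, $|\ell|$, $-s$ and $-i$ are non-increasing, and these quantities together with $y$ determine $x$. The solution starting at $x$ thus converges to a rest point, that is, to a point $\Theta(x)\in\cM$. Clearly $\Theta(x)=x$ on $\cM$.

\subsection{The Fast Processes}
A point $x\in\cM$ is {\em regular} if $z_j\notin\{0,c_j\}$ for all $j$. Exactly one of $\ell_j,v_j$ and exactly one of $q_j,u_j$ then vanish. These $2J$ species, together with $R$, are the {\em fast species} at $x$, and $F_N$ is the vector of their numbers of copies.

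In~\eqref{Rates}, replace $I$, $S$, $G$, $H$ and the species which are not fast by $N$ times their values at $x$. Divide the rates by $N$, let $N\to\infty$, and keep only the jumps of the fast species. This defines a generator $\Omega_x$ on $\N^{2J+1}$. It describes a network of $M/M/\infty$ queues in which a departure creates at most two customers.

Give the weight $1$ to $R$ and $U_j$, the weight $3m$ to $L_j$ and $V_j$, and the weight $4m$ to $Q_j$. Each departure lowers the total weight by at least $1$ on average, and the empty state can be reached from any state. By Foster's criterion, $\Omega_x$ is non-explosive and has a unique invariant distribution $\Pi_x$. For $J=1$ and $\theta=0$ these are the networks of~\cite{FRZ}, where $\Pi_x$ is expressed with Poisson distributions.

\subsection{The Different Asymptotic Regimes}

\begin{theorem}[Global Averaging Principle]\label{ThAv}
Each point of $\cM$ is the initial point of a unique fluid path on $\R_+$. Assume that $\ol X_N(0)$ converges in probability to $x_0\in\cX$, and let $(x(t))$ be the fluid path starting at $\Theta(x_0)$.
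\begin{enumerate}
\item $(\ol X_N(t))$ converges in probability to $(x(t))$, uniformly on compact subsets of $(0,\infty)$, and of $[0,\infty)$ if $x_0\in\cM$.
\item If $x(t)$ is regular for all $t\in[t_1,t_2]\subset(0,\infty)$, then for any bounded continuous function $f$, in probability,
\[
\lim_{N\to\infty}\int_{t_1}^{t_2}f(t,F_N(t))\diff t=\int_{t_1}^{t_2}\int f(t,n)\,\Pi_{x(t)}(\diff n)\diff t .
\]
\end{enumerate}
\end{theorem}

Define
\[
\phi=\min(b,\lambda_1),\qquad \widehat u=\frac{\sigma\kappa}{\gamma_1\lambda_1}\left(C_M-\frac{\lambda_1}{b}\right)\left(1-\frac{\lambda_1}{b}\right).
\]
For $J=1$ and $\theta=0$, the inequality $\widehat u<C_1$ is Condition~$\mathcal C$ of~\cite{FRZ}.

\begin{theorem}[The Three Regimes]\label{ThReg}
Assume that $\lambda_1\ge b$, or that $\lambda_1<\lambda_j$ for all $j\ge2$. Then~\eqref{ODE} has a unique equilibrium $x^*$, and it is asymptotically stable. It satisfies $i^*=\phi/b$, $q_j^*=mp_j(\lambda_j-\phi)/\delta_j$ for all $j$, and $\ell_j^*=u_j^*=0$ for $j\ge2$. The other coordinates are as follows.
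\begin{enumerate}
\item {\sc Stable Network}. If $\lambda_1\ge b$, then $s^*=\ell_1^*=u_1^*=0$.
\item {\sc Optimal Sequestration}. If $\lambda_1<b$ and $\widehat u\le C_1$, then $s^*=1-\lambda_1/b$, $\ell_1^*=0$ and $u_1^*=\widehat u$.
\item {\sc Saturation}. If $\lambda_1<b$ and $\widehat u>C_1$, then $u_1^*=C_1$, $s^*$ is the positive root of $\sigma\kappa s(C_M-1+s)=\gamma_1C_1\lambda_1$, and $\ell_1^*=1-\lambda_1/b-s^*>0$.
\end{enumerate}
\end{theorem}
The point $x^*$ is regular except in the critical cases, $\lambda_1=b$ in~(a) and $\widehat u=C_1$ in~(b). When it is regular, Theorem~\ref{ThAv}(b) applies on every time interval to all initial states close to $x^*$. The species $R$, and $L_j$, $U_j$ for $j\ge2$, are then $O(1)$ in the sense of occupation measures. So are $(L_1,U_1)$, $(L_1,Q_1)$ or $(V_1,Q_1)$ in cases~(a), (b) or~(c) respectively. For $S$ in case~(a), see the end of Section~\ref{SecReg}. This is the conjectured picture.

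\begin{theorem}[At Most One Scarce Resource]\label{ThGlob}
Assume that $\lambda_j\ge b$ for all $j\ge2$, which is no restriction if $J=1$.
\begin{enumerate}
\item Every fluid path converges to $x^*$.
\item In the setting of Theorem~\ref{ThAv}, for all $t_0,\eta>0$,
\[
\lim_{N\to\infty}\ \sup_{t\ge t_0}\P\left(|\ol X_N(t)-x(t)|\ge\eta\right)=0 .
\]
\item $\ol X_N(\infty)$ converges in probability to $x^*$. If $x^*$ is regular, the distribution of $F_N(\infty)$ converges to $\Pi_{x^*}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[A Fourth Regime]\label{ThOsc}
Let $J=2$, and let $\theta\in(0,1)$ and $(p_1,p_2)$ be arbitrary. The other parameters can be chosen so that $\lambda_1<\lambda_2<b$ and $\widehat u<C_1$, and so that the following properties hold.
\begin{enumerate}
\item There is a non-constant periodic fluid path, on which $\ell_2\not\equiv0$.
\item There are a neighborhood $\cD$ of $x^*$ and $c>0$ such that, for large $N$,
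\[
\P(\ol X_N(\infty)\in\cD)\le e^{-cN}.
\]
\item $\liminf_{N}\E(L_2(\infty))/N>0$.
\end{enumerate}
\end{theorem}

\section{A Global Averaging Principle}\label{SecAv}
We begin with the deterministic system.

\begin{proposition}\label{PropFl}\leavevmode
\begin{enumerate}
\item On $\cM$, the vector $(\ell,q,u)$ is a Lipschitz function of $y$, and this function is defined on the whole of $\R^J$.
\item Along a fluid path, let $\cA=\{j:z_j<0\}$ and $\omega_j=mp_j/(1+m\theta\sum_{j'\in\cA}p_{j'})$. Then $\sum_{\cA}\omega_j\le1$ and, almost everywhere,
\begin{equation}\label{Zeq}
\begin{gathered}
\dot z_j=\lambda_j-\varphi-\delta_j(z_j-c_j)^+,\\
\psi=bi+\sum_{j\in\cA}\omega_j(\lambda_j-bi),\qquad\varphi=bi+\theta\sum_{j\in\cA}\omega_j(\lambda_j-bi).
\end{gathered}
\end{equation}
\item Fluid paths starting in a bounded set are uniformly bounded and uniformly Lipschitz on $\R_+$. On any interval $[0,T]$ they depend in a Lipschitz way on their initial point.
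\end{enumerate}
\end{proposition}
\begin{proof}
By~\eqref{Param}, $n=|\ell|$ solves $n=\sum_jmp_j(y_j+\theta n)^-$. The right-hand side is non-increasing in $n$ and Lipschitz in $y$. For each $y\in\R^J$ the solution is thus unique, and it is Lipschitz in $y$. So is $z=y+\theta n\one$, which gives~(a).

Put $\varphi=bi-\theta\diff|\ell|/\diff t$, so that the first relation of~\eqref{Zeq} holds. Almost everywhere $\diff|\ell|/\diff t=\sum_{\cA}mp_j(\varphi-\lambda_j)$. Solving for $\diff|\ell|/\diff t$ gives~(b), since $m\theta=m-1$.

Both $\varphi$ and $\psi$ are convex combinations of $bi$ and the $\lambda_j$. Hence $q_j(t)\le\max(q_j(0),a_j/\delta_j)$, and all derivatives are bounded. For two paths $x$ and $\widetilde x$, let $\Delta(t)=\sup_{[0,t]}(|y-\widetilde y|+|i-\widetilde\imath|)$. By~(a), it controls $|x-\widetilde x|$, and~\eqref{ODE} gives
\[
|y-\widetilde y|(t)\le K\Delta(0)+K\int_0^t\Delta .
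\]
By~(a) again, the same bound holds for $|\ell|-|\widetilde\ell|$. In the equation for $i$ the only term which is not Lipschitz in $x$ is $\rho\diff|\ell|$, and
\[
\int_0^t\rho\diff|\ell|-\int_0^t\widetilde\rho\diff|\widetilde\ell|=\int_0^t(\rho-\widetilde\rho)\diff|\ell|+\Big[\widetilde\rho\,(|\ell|-|\widetilde\ell|)\Big]_0^t-\int_0^t(|\ell|-|\widetilde\ell|)\diff\widetilde\rho .
\]
Each of the three terms obeys a bound of the same form. Gronwall's inequality gives $\Delta(T)\le K'\Delta(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAv}]
Uniqueness has just been proved, and existence will follow from the convergence. By conditioning on $X_N(0)$ and passing to subsequences, we may assume that the initial states are deterministic. Fix $T>0$.

\step{Step 1: Counting the transitions.}
Inputs, initiations and releases have rates $O(N)$. The number of degradations and chargings is at most $|Q(0)|$ plus the number of inputs. The number of steps is at most $|Q(0)|+|V(0)|$ plus the number of inputs. The number of sequestrations, resp.\ pairings, is at most $N$ plus the number of releases, resp.\ initiations. The mean number of transitions on $[0,T]$ is therefore $O(N)$.

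This has two consequences. By Doob's inequality, the compensated counting process of each transition, divided by $N$, tends to $0$ uniformly on $[0,T]$ in $L^2$. Moreover
\begin{equation}\label{Count}
\E\int_0^T\Big(R+\frac1N\sum_j(L_jV_j+Q_jU_j)\Big)\diff t\le K .
\end{equation}
Any subsequence thus has a further subsequence along which, almost surely, these martingales tend to $0$ uniformly and
\begin{equation}\label{Def}
\int_0^T\Big(\ol R+\sum_j(\ol L_j\ol V_j+\ol Q_j\ol U_j)\Big)\diff t\to0 .
\end{equation}
We fix such an outcome. The paths $\ol X_N$ are then bounded. For~(a) it suffices to show that any subsequence has a further subsequence converging to the fluid path.

\step{Step 2: Compactness.}
Let $Y_j=(Q_j+V_j-L_j)/(mp_j)-\theta|L|$ and $B=\sum_j\beta_jL_jV_j$. The drift of $Q_j+V_j-L_j$ is $a_jN-\delta_jQ_j-p_j(\theta B+bI)$, and that of $|L|$ is $bI-B/m$. The terms in $B$ cancel in the drift of $Y_j$, so that
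\begin{equation}\label{Yeq}
\ol Y_j(t)=\ol Y_j(0)+\int_0^t\Big(\lambda_j-b\ol I-\frac{\delta_j}{mp_j}\ol Q_j\Big)+\text{martingale}.
\end{equation}
Next, each of the functions
\begin{equation}\label{Mono}
\ol Q_j-a_jt,\quad \ol Q_j+\ol V_j-a_jt,\quad|\ol L|-bt,\quad-\ol S-\sigma t,\quad-\ol I-bt
\end{equation}
is uniformly within $o(1)$ of a non-increasing function. By the theorems of Ascoli and Helly we may assume that $\ol Y$ converges uniformly to a Lipschitz function $y$, and that the functions~\eqref{Mono} converge pointwise. These quantities determine $\ol X_N$ linearly, so $\ol X_N(t)$ has a limit $x(t)$ for every $t$. By~\eqref{Def}, $x(t)\in\cM$ for almost every $t$.

By Proposition~\ref{PropFl}(a), the limits of the first three functions in~\eqref{Mono} coincide almost everywhere with Lipschitz functions. Being monotone, they coincide with them on all of $(0,T)$. The functions $s+\sigma t$ and $i+bt$ are non-decreasing, and their sum equals $1-|\ell|+(\sigma+b)t$ almost everywhere. Both are therefore Lipschitz on $(0,T)$.

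Thus $(x(t))$ is Lipschitz on $(0,T)$, with values in $\cM$. Monotone functions which converge to a continuous limit converge locally uniformly, so $\ol X_N\to x$ uniformly on compact subsets of $(0,T)$.

\step{Step 3: The equations.}
The first relation of~\eqref{ODE} follows from~\eqref{Yeq}. Let $A_N(t)=\int_0^tR\,(\ol G+\ol H)$. Up to martingale terms,
\begin{equation}\label{Aeq}
\diff(\ol S+\ol I)=\diff A_N-(\sigma\ol S+b\ol I)\diff t,\qquad\diff\ol I=\frac{\ol H}{\ol G+\ol H}\diff A_N-b\ol I\diff t .
\end{equation}
Since $s+i=1-|\ell|$, the first identity shows that the positive measures $\diff A_N$ converge to $(\psi+\sigma s)\diff t$ on compact subintervals of $(0,T)$. There $\ol H/(\ol G+\ol H)$ converges uniformly to the continuous function $\rho$. The second identity then gives the second relation of~\eqref{ODE}.

\step{Step 4: The initial point.}
Let $(x^f(\tau))$ be the solution of~\eqref{Layer} starting at $x_0$. On the timescale $\tau/N$, the process $\ol X_N$ satisfies the integral form of~\eqref{Layer} up to $o(1)$. By Gronwall's inequality, $\ol X_N(\tau/N)\to x^f(\tau)$ for each $\tau$.

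The monotonicity in~\eqref{Mono} gives $s(0+)\ge s^f(\tau)$ and $i(0+)\ge i^f(\tau)$, and we may let $\tau\to\infty$. The points $x(0+)$ and $\Theta(x_0)$ of $\cM$ have the same $y$, hence the same $(\ell,q,u)$ and the same $s+i$. Both inequalities are therefore equalities in the limit, and $x(0+)=\Theta(x_0)$. If $x_0\in\cM$, the limit is continuous at $0$, so the convergence is uniform near $0$ as well. This proves~(a).

\step{Step 5: Occupation measures.}
The set of fast species does not change on $[t_1,t_2]$. By~(a) there is $\eta>0$ such that, with probability tending to $1$, those of $L_j,V_j,Q_j,U_j$ which are not fast exceed $\eta N$ on this interval. By~\eqref{Count}, the variables $\int_{t_1}^{t_2}|F_N(t)|\diff t$ are tight. The occupation measures of $F_N$ are thus tight, and any limit point has the form $\diff t\,\pi_t(\diff n)$, where $\pi_t$ is a probability distribution; see Lemmas~1.3 and~1.4 of~\cite{Kurtz}.

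Let $f$ have finite support. The drift of $f(F_N(t))/N$ is $\Omega_{x(t)}f(F_N(t))+o(1)$, uniformly in probability, and its martingale part vanishes by Step~1. Hence $\int_{t_1}^t\pi_{t'}(\Omega_{x(t')}f)\diff t'=0$ for all $t$. For almost every $t$, therefore, $\pi_t(\Omega_{x(t)}f)=0$ for all such $f$. For a non-explosive chain this means that $\pi_t$ is invariant (Theorem~4.9.17 of~\cite{EK}). So $\pi_t=\Pi_{x(t)}$, and~(b) is proved.
\end{proof}

Let $P_N(t)$ be the number of terminations up to time $t$. It is the number of initiations plus $|L(0)|-|L(t)|$, which gives the following result.
\begin{corollary}[Production of $P$-particles]
In the setting of Theorem~\ref{ThAv}, if $\ell_0$ is the $\ell$-component of $x_0$, then for $t>0$, in probability,
\[
\lim_{N\to\infty}\frac{P_N(t)}{N}=b\int_0^ti(t')\diff t'+|\ell_0|-|\ell(t)|.
\]
\end{corollary}

\section{The Three Regimes}\label{SecReg}
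The assumption of Theorem~\ref{ThReg} is in force in this section.

\subsection{The Equilibrium}
At an equilibrium, \eqref{ODE} reads
\[
\delta_jq_j=mp_j(\lambda_j-bi),\qquad\sigma sh=gbi .
\]
In particular $bi\le\lambda_1$. If $bi<\lambda_1$, all $q_j$ are positive, so $\ell=0$, $g=0$, $s=0$ and $i=1$. In all cases $bi=\phi$.

If $\phi=b$, then $s=0$, $\ell=0$ and $g=0$. Otherwise $q_j>0$ for $j\ge2$, and the remaining conditions are
\[
\sigma\kappa s(C_M-1+s)=\gamma_1u_1\lambda_1,\qquad s+\ell_1=1-\lambda_1/b,\qquad\ell_1(C_1-u_1)=0 .
\]
Their unique solution is the one given in Theorem~\ref{ThReg}.

\subsection{An Energy Function}
In this subsection $\lambda_1<b$, so that $bi^*=\lambda_1$. We consider fluid paths on which
\begin{equation}\label{NoStall}
\ell_j\equiv0\quad\text{for all }j\ge2 .
\end{equation}
On such a path $|\ell|=k_1y_1^-$. For any $y\in\R^J$ and $i\in[0,1]$, put
\[
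z_j(y)=y_j+\theta k_1y_1^-,\qquad s(i,y)=(1-i-k_1y_1^-)^+ .
\]
Define $u$, $g$, $h$ and $\rho$ from these quantities by~\eqref{Param}, with $r=0$. Let $k'=k_1$ if $y_1<0$ and $k'=0$ otherwise. By~\eqref{Zeq}, $\diff i/\diff t=\cF(i,y)$ almost everywhere, where
\[
\cF(i,y)=\rho\,(k'\lambda_1+\sigma s)-\big(1-(1-k')\rho\big)bi .
\]
As functions of $i$, both $s$ and $\rho$ are non-increasing, and $\rho$ is bounded below by some $\rho_0>0$. The first term of $\cF$ is thus non-increasing in $i$, with slope at most $-\rho_0\sigma$ if $y_1\ge0$. The second term is also non-increasing, with slope at most $-k'b$. With $c=\min(\rho_0\sigma,k_1b)$,
\begin{equation}\label{Damp}
(i-i^*)\big(\cF(i,y)-\cF(i^*,y)\big)\le-c\,(i-i^*)^2 .
\end{equation}

The function $\cF_*(y)=\cF(i^*,y)=\rho(\lambda_1+\sigma s)-\lambda_1$ is Lipschitz, and non-decreasing in $y_j$ for $j\ge2$. Let $\cF_1(y_1)\ge\cF_*(y)$ be its value when $u_j=0$ for all $j\ge2$. The function $\cF_1$ is a negative constant on $(-\infty,-(1-i^*)/k_1]$, equals $\sigma(1-i^*)>0$ on $[c_1,\infty)$, and is strictly increasing in between. Its only zero is $y_1^*$. Define
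\[
\cV(y)=\int_{y_1^*}^{y_1}\cF_1(\tau)\diff\tau+\int_0^\infty\big(\cF_1(y_1+\tau)-\cF_*(y+\tau\one)\big)\diff\tau
\]
and $W=b(i-i^*)^2/2+\cV(y)$.

\begin{proposition}\label{PropW}
On a time interval where~\eqref{NoStall} holds, $\dot W\le-bc\,(i-i^*)^2$ almost everywhere.
\end{proposition}
\begin{proof}
Each map $\tau\mapsto z_j(y+\tau\one)$ increases with slope at least $1-\theta k_1>0$. The second integrand in $\cV$ thus vanishes for large $\tau$, locally uniformly in $y$, and $\cV$ is locally Lipschitz. From the definition we read off three properties.
\begin{itemize}
\item The derivative of $\cV$ in the direction $\one$ is $\cF_*$.
\item For $j\ge2$, $\cV$ is non-increasing in $y_j$, and it does not depend on $y_j$ on the open set $\{z_j>c_j\}$.
\item On $\{z_1>c_1\}$ the second integral does not depend on $y_1$, so $\cV$ is increasing in $y_1$.
\end{itemize}
Now write
\[
\dot y=(\lambda_1-bi)\one+(\lambda-\lambda_1\one)-\sum_j\delta_j(z_j-c_j)^+e_j ,
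\]
and perform these three displacements in turn during a short time. The last two do not increase $\cV$. Hence, almost everywhere,
\[
\frac{\diff}{\diff t}\cV(y)\le(\lambda_1-bi)\cF_*(y)=-b(i-i^*)\cF(i^*,y),
\]
and~\eqref{Damp} gives the result.
\end{proof}

\subsection{Global Stability}
An {\em entire path} is a bounded fluid path defined on $\R$. Let $(x_n(t))$ be fluid paths starting in a bounded set, and let $t_n\to\infty$. By Proposition~\ref{PropFl}(c), a subsequence of $(x_n(t_n+\cdot))$ converges locally uniformly to an entire path. The same holds for the translates of an entire path.

\begin{proposition}\label{PropEnt}\leavevmode
\begin{enumerate}
\item On an entire path, $\ell_j\equiv0$ for each $j$ such that $\lambda_j\ge b$.
\item An entire path which satisfies~\eqref{NoStall} is constant, equal to $x^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
If~(a) fails, the largest index $j$ such that $\ell_j\not\equiv0$ has $\lambda_j\ge b$. By~\eqref{Zeq}, $\varphi\le bi/m+(1-1/m)\lambda_j$. When $z_j<0$ we get
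\[
\dot z_j\ge(\lambda_j-bi)/m\ge b\ell_j/m=bp_j|z_j| .
\]
Then $z_j$ is unbounded in the past, a contradiction.

For~(b), suppose first that $\lambda_1\ge b$. By~(a), $\ell\equiv0$, so $\dot z_j\ge bs$ when $z_j\le c_j$. If $z_j(t_0)<c_j$, then $z_j\le z_j(t_0)$ on $(-\infty,t_0]$, and $g$ is bounded away from $0$ there. On this half-line
\[
\dot s=(1-\rho)\big(b(1-s)+\sigma s\big)-\sigma s\ge c'-\sigma s
\]
for some $c'>0$. As $s$ is bounded, this forces $s\ge c'/\sigma$, and $z_j$ is again unbounded in the past. So $z_j\ge c_j$ at all times, for all $j$. Then $\dot s=-\sigma s$, hence $s\equiv0$, and $\dot z_j=\lambda_j-b-\delta_j(z_j-c_j)$. The only bounded solution is constant.

Suppose now that $\lambda_1<b$. We first treat the case $i\equiv i^*$. Then $\dot y_1=-\delta_1(y_1-c_1)^+$, so the bounded function $y_1$ is constant, and so is $|\ell|$. For $j\ge2$, we have $\dot z_j=\lambda_j-\lambda_1-\delta_j(z_j-c_j)^+$, whose only bounded solution on $\R$ is constant. The path is therefore $x^*$.

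In general, $W$ is bounded along the path, and Proposition~\ref{PropW} gives $\int_\R(i-i^*)^2<\infty$. Since $i$ is Lipschitz, it tends to $i^*$ at $\pm\infty$. By the previous case, every limit of translates at $\pm\infty$ is $x^*$. The non-increasing function $W$ thus has the same limit at $-\infty$ and at $+\infty$. It is constant, so $i\equiv i^*$ and the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThGlob}]
By Proposition~\ref{PropEnt}, $x^*$ is the only entire path. Hence fluid paths converge to $x^*$, uniformly over bounded sets of initial points. This gives~(a).

Fix $\eta>0$. By the domination by $M/M/\infty$ queues, there is a compact set $\mathcal K$ which contains $\ol X_N(t)$ with probability at least $1-\eta$, for all $N$ and all $t\in[0,\infty]$. Choose $T$ such that all fluid paths starting in $\Theta(\mathcal K\cap\cX)$ are within $\eta$ of $x^*$ at time $T$. Theorem~\ref{ThAv} applies to every convergent sequence of initial states. Therefore $\P(|\ol X_N(T)-x^*|\ge2\eta)\to0$, uniformly over the initial states with $\ol X_N(0)\in\mathcal K$.

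By the Markov property, $\ol X_N(t_N)\to x^*$ in probability for any sequence $t_N\to\infty$. With Theorem~\ref{ThAv}(a) and~(a) above, this proves~(b). The same argument applied to the stationary process gives $\ol X_N(\infty)\to x^*$. If $x^*$ is regular, Theorem~\ref{ThAv}(b) for the stationary process gives, for bounded $f$,
\[
\E f(F_N(\infty))=\E\int_1^2f(F_N(t))\diff t\longrightarrow\Pi_{x^*}(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThReg}]
Only stability remains to be shown. If $\lambda_1\ge b$, it follows from the uniform convergence just proved and from the continuous dependence on the initial point.

Let $\lambda_1<b$. Near $x^*$ we have $z_j>c_j$ for $j\ge2$. There~\eqref{NoStall} holds and
\[
W=\frac b2(i-i^*)^2+\int_{y_1^*}^{y_1}\cF_1 .
\]
This function of $(i,y_1)$ is positive except at $(i^*,y_1^*)$, and it does not increase while the path stays near $x^*$. For $j\ge2$,
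\[
\dot y_j=-\delta_j(y_j-y_j^*)-b(i-i^*)-\delta_j\theta k_1\big(y_1^--(y_1^*)^-\big),
\]
a stable linear equation whose forcing term is controlled by $W$. A path starting close enough to $x^*$ thus stays close to it forever. The limits of its translates satisfy~\eqref{NoStall}, so it converges to $x^*$ by Proposition~\ref{PropEnt}(b).
\end{proof}

\subsection*{The Sequestered Particles in the Stable Regime}
Let $\lambda_1>b$, let $(S,R,L,U)(0)$ be bounded and let each $\ol Q_j(0)$ have a positive limit. Then $\sup_{t\le T}S(t)$ is tight.

Indeed, by~\eqref{Zeq} the fluid path keeps $q_j>0$ and $v_j=C_j$. For small $\eta$, with probability tending to $1$, all $\ol Q_j$ and $\ol V_j$ stay in $[\eta,1/\eta]$ on $[0,T]$. Stop the process when this fails. The variable $Z=R+|U|+3m|L|$ has a drift at most $KN-cNZ$, and bounded jumps with total rate at most $KN(1+Z)$. The drift of $Z^2$ is thus at most $K'N-cNZ^2$, so $\E\int Z^2\diff t$ is bounded up to the stopping time. Since $GR\le KZ^2$, the mean number of sequestrations is bounded.

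\section{A Fourth Regime}\label{SecOsc}
Let $J=2$ and $\theta\in(0,1)$. Put $k=k_2$ and $\mu=1/2$. For a small $\eps>0$, we take
\begin{gather*}
b=\sigma=\kappa=\alpha_j=\beta_j=1,\qquad C_M=\tfrac32,\qquad\lambda_1=\tfrac12,\qquad\lambda_2=\tfrac12+\mu\eps,\\
C_1=1,\qquad C_2=\eps^3,\qquad\gamma_1=\frac1{mp_1\eps^2},\qquad\gamma_2=1,\qquad\delta_1=\delta_2=\eps^{-3}.
\end{gather*}
Then $\widehat u=mp_1\eps^2<C_1$. We use the time $\tau=t/\eps$ and the variables
\[
w(x)=(\xi,\zeta,\chi)=\Big(\frac{i-1/2}{\eps},\ \gamma_1u_1,\ \frac{\ell_2}{\eps^2}\Big),\qquad d(x)=\frac{r+\ell_1+q_1+q_2}{\eps^2}.
\]
At the equilibrium, $w(x^*)=w^*:=(0,1,0)$ and $d(x^*)=O(\eps^2)$.

\subsection{A Reduced System}
Let $\Gamma[\omega](\tau)=\omega(\tau)+\sup_{[0,\tau]}\omega^-$ be the Skorokhod reflection map, which is $2$-Lipschitz for the uniform norm. A {\em control} is a bounded measurable function $\nu$ on $\R_+$. With $f(\zeta)=1/(1+\zeta)-1/2$, consider
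\begin{equation}\label{Red}
\begin{gathered}
\xi=\xi(0)+\int_0^\cdot f(\zeta),\qquad\chi=\Gamma\Big[\chi(0)+k\int_0^\cdot(\xi-\mu)\Big],\\
\zeta=\Gamma\Big[\zeta(0)+\int_0^\cdot(\xi+\nu)-\theta(\chi-\chi(0))\Big].
\end{gathered}
\end{equation}
By Picard iteration and Gronwall's inequality, this system has a unique solution for each initial point of $\R\times\R_+^2$. On bounded intervals, the solution depends in a Lipschitz way on the initial point and on uniformly small errors added to the three equations.

\begin{proposition}\label{PropRed}\leavevmode
\begin{enumerate}
\item For $\nu=0$, there is a periodic orbit $\cC$, of some period $T_0$, which avoids $w^*$ and on which $\chi\not\equiv0$. It contains a segment $[-2\xi_0,0]\times\{(0,0)\}$, with $\xi_0>0$, run through at speed $1/2$.
\item For $\nu=0$ and $\eta_0$ small enough, every solution starting within distance $\eta_0$ of $\cC$ is on $\cC$ at time $2T_0$.
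\item There are controls with compact support and arbitrarily small $\int\nu^2$ for which the solution starting at $w^*$ is on $\cC$ at all large times.
\end{enumerate}
\end{proposition}
\begin{proof}
Define
\[
\Psi(\zeta)=-\int_1^\zeta f=\frac{\zeta-1}2-\log\frac{1+\zeta}2,\qquad E=\frac{\xi^2}2+\Psi(\zeta).
\]
The function $\Psi$ is strictly convex, with minimum $\Psi(1)=0$, and $\Psi(0)=\log2-1/2>\mu^2/2$. Let $\nu=0$ and $\zeta>0$. On an interval where $\chi=0$, $E$ is constant. On an interval where $\chi>0$, we have $\chi'=k(\xi-\mu)$, so that $E'=\theta k(\xi-\mu)\xi'$ and
\begin{equation}\label{Cons}
E-\theta k(\xi-\mu)^2/2\quad\text{is constant.}
\end{equation}

\step{Step 1: One turn.}
Start at $(0,\zeta_0,0)$ with $\zeta_0<1$ and $e=\Psi(\zeta_0)\in(\mu^2/2,\Psi(0)]$. Then $\xi$ and $\zeta$ increase, and $\xi$ reaches $\mu$ at a time $\tau_1$, when $\zeta=\zeta_1\in(0,1)$. At this time $\chi$ becomes positive. While it stays so,
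\[
\zeta(\tau)=\zeta_1+\mu(\tau-\tau_1)+(1/k-\theta)\chi(\tau)>\zeta_1 .
\]
If $\chi$ stayed positive forever, we would get $\zeta\to\infty$ and $\xi\to-\infty$, which is absurd. So $\chi$ returns to $0$ at a time $\tau_2$, at a point $(\xi_2,\zeta_2,0)$ with $\xi_2\le\mu$ and $\zeta_2>\zeta_1$. By~\eqref{Cons}, the energy is then
\[
e'=e+\theta k(\xi_2-\mu)^2/2 .
\]

If $\xi_2\ge0$, then $\Psi(\zeta_2)\ge e-\mu^2/2=\Psi(\zeta_1)$, hence $\zeta_2>1$ and $\xi$ is decreasing near $\tau_2$. This excludes $\xi_2=\mu$, for $\chi$ would then increase just before $\tau_2$. In all cases $\xi_2<\mu$ and $e'>e$. As $\chi$ reaches $0$ with a non-zero slope, $e'$ is a continuous function of $e$.

After $\tau_2$ the solution follows the curve $\{E=e'\}$ with $\xi<\mu$ and $\chi=0$, because either $\xi_2<0$ or $\zeta_2>1$. If $e'\le\Psi(0)$, it comes back to $\{\xi=0,\zeta<1\}$ with energy $e'$. If $e'>\Psi(0)$, it hits $\zeta=0$ with $\xi<0$. It then moves along $\{\zeta=\chi=0\}$, at speed $f(0)=1/2$, up to $(0,0,0)$.

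\step{Step 2: The periodic orbit.}
The choice $e=\Psi(0)$ gives the orbit $\cC$ of~(a). It avoids $w^*$, which is a rest point. Since $e'-e$ is continuous and positive, every solution considered in Step~1 reaches $\cC$ after finitely many turns.

For a solution starting close to $(-\xi_0,0,0)$, $\xi$ stays below $-\xi_0/2$ for a fixed time. During this time first $\chi$ and then $\zeta$ reach $0$, so the solution joins $\cC$. Every point of $\cC$ is carried to $(-\xi_0,0,0)$ in a time at most $T_0$, and~(b) follows from the Lipschitz dependence.

\step{Step 3: The control.}
Let $\eps_1$ be small. Take $\nu=\eps_1$ on $[0,\eps_1]$, which moves the solution from $w^*$ to a small positive energy. Afterwards take $\nu=\eps_1\xi$ during each complete crossing of the quadrant $\{\xi<0,\zeta<1\}$, and $\nu=0$ otherwise. Stop as soon as a crossing ends with $E>\mu^2/2$. Until then $\xi\le\mu$, $\chi=0$ and $\zeta>0$.

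During a crossing $(1+\eps_1)\xi^2/2+\Psi(\zeta)$ is constant, so an entrance energy $e$ becomes $(1+\eps_1)e$. Since $\int|\xi|\le1$ over the crossing, its cost $\int\nu^2$ is at most $\eps_1^2\sqrt{2e}$. The successive energies are in geometric progression and bounded, so the total cost is $O(\eps_1)$. The final energy lies in $(\mu^2/2,\Psi(0))$, and Step~2 applies.
\end{proof}

\subsection{An Exponential Estimate}
The {\em network with control} $\nu$ is the process~\eqref{Rates} in which $a_1$ is replaced by $a_1-mp_1\eps\nu(t/\eps)$. The point of the next result is that $K$ does not depend on $\eps$.

\begin{proposition}\label{PropExp}
Let $T>0$, a control $\nu$ and a bounded set $O$ be given. There is a constant $K$ such that the following holds for each $\eta\in(0,1)$, for $\eps$ small enough, and then for $N$ large enough. Suppose that $w(\ol X_N(0))\in O$ and $d(\ol X_N(0))\le\eta$, and let $(w(\tau))$ be the solution of~\eqref{Red} starting at $w(\ol X_N(0))$. Then, for the network with control $\nu$, with probability at least $1-\exp(-\eta^2\eps^3N/K)$,
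\[
\sup_{\tau\le T}|w(\ol X_N(\eps\tau))-w(\tau)|\le K\eta\qquad\text{and}\qquad d(\ol X_N(\eps T))\le\eta .
\]
\end{proposition}
\begin{proof}
The constants in $O(\cdot)$ do not depend on $\eta$, $\eps$ or $N$; those in $O_\eps(\cdot)$ may depend on $\eta$ and $\eps$. Put $\eta_1=\eta/30$, and write $(\xi_N,\zeta_N,\chi_N)(\tau)=w(\ol X_N(\eps\tau))$.

\step{Step 1: A likely event.}
Let $\mathcal E$ be the event that the compensated counting process of each transition stays below $\eta_1\eps^2N$ in absolute value on $[0,\eps T]$. Up to the first time at which this fails, all counts and all compensators are $O(\eps N)$. This is clear for inputs, initiations and releases. Degradations and chargings are bounded by $|Q(0)|$ plus inputs, and terminations by $|L(0)|$ plus initiations. The compensator of the elongations is $m\theta$ times that of the terminations. Pairings and sequestrations are bounded by $R(0)$ plus terminations and releases.

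For a martingale $M$ with jumps bounded by $1$ and $M(0)=0$, Lemma~2.1 of~\cite{vdG} states that
\[
\P\big(M(t)\ge x\text{ and }\langle M\rangle(t)\le v\text{ for some }t\big)\le e^{-x^2/(2x+2v)}.
\]
With $x=\eta_1\eps^2N$ and $v=O(\eps N)$, this gives $\P(\mathcal E^c)\le\exp(-\eta^2\eps^3N/K)$.

From now on we work on $\mathcal E$. Each coordinate of $\ol X_N$ moves by $O(\eps)$ on $[0,\eps T]$. Hence $\xi_N=O(1)$, $\ol V_1\ge1/2$ and $\ol H=1+O(\eps)$. The bound on the compensators also gives
\begin{equation}\label{Small}
\int_0^{\eps T}\big(\ol R+\ol L_1+\ol L_2\ol V_2+\ol Q_1\ol U_1+\ol Q_2\ol U_2\big)\diff t=O_\eps(1/N).
\end{equation}

\step{Step 2: The small coordinates.}
For $t'\le t$,
\[
\ol Q_j(t)\le\ol Q_j(t')+\int_{t'}^t\big(O(1)-\eps^{-3}\ol Q_j\big)+4\eta_1\eps^2 .
\]
For small $\eps$, the integrand is at most $-1$ whenever $\ol Q_j\ge\eta_1\eps^2$. This level cannot be exceeded during the whole of $[0,\eps T/2]$. Taking for $t'$ the last time spent below it, or $0$ if there is none, we get $\ol Q_j=O(\eta\eps^2)$ on $[0,\eps T]$ and $\ol Q_j\le6\eta_1\eps^2$ on $[\eps T/2,\eps T]$.

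The sum $R+L_1$ increases only at an initiation, a release or a step of type~$2$. The number of steps of type~$2$ in $(t',t]$ is at most $Q_2(t')+V_2(t')$ plus the number of inputs of type~$2$. By~\eqref{Small}, for each $t$ there is $t'\in[t-N^{-1/2},t]$ such that either $t'=0$ or $(\ol R+\ol L_1)(t')=O_\eps(N^{-1/2})$. As $\ol V_2\le2\eps^3$, we obtain $\ol R+\ol L_1=O(\eta\eps^2)$ on $[0,\eps T]$, and $\ol R+\ol L_1\le15\eta_1\eps^2$ at time $\eps T$.

Thus $d(\ol X_N)=O(\eta)$ throughout, and $d(\ol X_N(\eps T))\le27\eta_1\le\eta$.

\step{Step 3: The reflected coordinates.}
By Step~2, and since $1/k=\theta+1/(mp_2)$,
\[
\ol Y_1=c_1-\eps^2\big(\zeta_N+\theta\chi_N+O(\eta)\big),\qquad\ol Y_2=-\eps^2\big(\chi_N/k+O(\eta)\big).
\]
Relation~\eqref{Yeq} becomes
\begin{align*}
\chi_N&=\chi_N(0)+k\int_0^\cdot(\xi_N-\mu)+D_2+O(\eta),\\
\zeta_N&=\zeta_N(0)+\int_0^\cdot(\xi_N+\nu)-\theta(\chi_N-\chi_N(0))+D_1+O(\eta),
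\end{align*}
where $D_j(\tau)$ is a positive multiple of $\int_0^{\eps\tau}\ol Q_j\diff t$. By~\eqref{Small}, the increase of $D_1$ on $\{\zeta_N>\eta\}$ is $O_\eps(1/N)$. So is the increase of $D_2$ on $\{\chi_N>\eta\}$, because one of $\ol U_2$ and $\ol V_2$ exceeds $\eps^3/3$. We move these parts into the error terms.

We now use an elementary fact. Let $\omega$ and $D$ be continuous, with $\omega(0)\ge0$, $D(0)=0$ and $D$ non-decreasing. Let $\vartheta\ge0$ satisfy $|\vartheta-\omega-D|\le\eta'$, and let $\diff D$ be carried by $\{\vartheta\le\eta'\}$. Then $D\ge-\omega-\eta'$ everywhere, and $D\le-\omega+2\eta'$ on the support of $\diff D$. It follows that $|\vartheta-\Gamma[\omega]|\le3\eta'$.

Apply this first to $\chi_N$ and then to $\zeta_N$, using for the latter the continuous approximation just found for $\chi_N$. The last two equations of~\eqref{Red} thus hold up to $O(\eta)$. In particular $\chi_N=O(1)$, and $\zeta_N$ is within $O(\eta)$ of a non-negative function $\widetilde\zeta$ whose Lipschitz constant is $O(1)$.

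\step{Step 4: The first coordinate.}
We have $\ol S+\ol I=1-\ol R-|\ol L|=1+O(\eps^2)$. The first identity of~\eqref{Aeq} gives $A_N(t)=t+O(\eps^2)$. Moreover
\[
\frac{\ol H}{\ol G+\ol H}(t)=\frac1{1+\widetilde\zeta(t/\eps)}+O(\eta),
\]
and the function $1/(1+\widetilde\zeta)$ has total variation $O(1)$. An integration by parts in the second identity of~\eqref{Aeq} yields
\[
\ol I(\eps\tau)-\ol I(0)=\eps\int_0^\tau f(\widetilde\zeta)+O(\eta\eps).
\]
The first equation of~\eqref{Red} therefore holds up to $O(\eta)$ too. The Lipschitz dependence of~\eqref{Red} on errors concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{ThOsc}}
Let $T=2T_0$. Let $O$ be the closed $\eta_0$-neighborhood of $\cC$ in $\R\times\R_+^2$, with $\eta_0$ as in Proposition~\ref{PropRed}(b) and so small that $w^*\notin O$. Let $K$ be the constant of Proposition~\ref{PropExp} for $T$, $O$ and $\nu=0$. Each step below holds for all sufficiently small $\eps$.

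\step{Step 1: The periodic path.}
Consider the square
\[
\Sigma=\{x\in\cM:\xi=-\xi_0,\ c_j\le z_j\le c_j+\eps^3,\ j=1,2\}.
\]
On $\Sigma$ we have $w=(-\xi_0,0,0)$ and $d=O(\eps)$. Fix a small $\eta$ and let $N\to\infty$ in Proposition~\ref{PropExp}. By Theorem~\ref{ThAv}, a fluid path starting in $\Sigma$ follows $\cC$ within $K\eta$ for $\tau\le T$.

In the window $|\tau-T_0|\le\xi_0$ we thus have
\[
\xi=-\xi_0+(\tau-T_0)/2+O(\eta)\le-\xi_0/4,\qquad\zeta,\chi=O(\eta),
\]
and~\eqref{ODE} gives $\xi'=1/2+O(\eta)$. So $\xi$ crosses $-\xi_0$ exactly once in this window. The crossing time is $T_0+O(\eta)$ and it is a continuous function of the initial point.

In the window, $z_1>0$ and $c_j-z_j\le O(\eta\eps^2)$. By~\eqref{Zeq}, $\dot z_2\ge(\lambda_2-i)/m\ge\mu\eps/m$ when $z_2\le c_2$. After a time $O(\eta)$ on the scale of $\tau$, $z_2$ is thus above $c_2$ and stays there. From then on $\varphi=i$, so $\dot z_1\ge\eps\xi_0/4$ when $z_1\le c_1$, and the same conclusion holds for $z_1$. The bounds $z_j\le c_j+\eps^3$ are preserved at all times, since $\lambda_j\le1$ and $\varphi\ge0$.

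At the crossing time the path is therefore in $\Sigma$. By Brouwer's theorem this return map has a fixed point. The corresponding path is periodic, and $\ell_2\not\equiv0$ on it because it follows $\cC$. This proves~(a).

\step{Step 2: Leaving the cycle is expensive.}
Now fix $\eta\in(0,1)$ with $K\eta\le\eta_0$, and put
\[
c_0=\eta^2/K,\qquad\cB=\{x:w(x)\in O,\ d(x)\le\eta\}.
\]
The constant $c_0$ does not depend on $\eps$. By Propositions~\ref{PropRed}(b) and~\ref{PropExp}, and the Markov property, for $n\ge1$ and any initial state with $\ol X_N(0)\in\cB$,
\begin{equation}\label{Out}
\P\big(\ol X_N(n\eps T)\notin\cB\big)\le n\,e^{-c_0\eps^3N}.
\end{equation}

\step{Step 3: Leaving the equilibrium is cheaper.}
By Proposition~\ref{PropRed}(c), there are an integer $n$ and a control $\nu$, with $2mp_1\int\nu^2\le c_0/2$, for which the solution of~\eqref{Red} starting at $w^*$ is on $\cC$ at time $nT$. For a small $\eta'\le\eta$, let
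\[
\cD=\{x:|w(x)-w^*|\le\eta',\ d(x)\le\eta'\}.
\]
It is a neighborhood of $x^*$, disjoint from $\cB$. Apply Proposition~\ref{PropExp} with the horizon $nT$, the control $\nu$ and the precision $\eta'$. For large $N$, the network with control $\nu$, started in $\cD$, is in $\cB$ at time $n\eps T$ with probability at least $1/2$.

The controlled and the original networks differ only by the intensity of the Poisson input of type~$1$. Under the original law, the likelihood ratio has second moment
\[
\exp\Big(\frac N{a_1}\int_0^{n\eps T}\big(mp_1\eps\nu(t/\eps)\big)^2\diff t\Big)\le\exp\Big(2mp_1\eps^3N\int\nu^2\Big)\le e^{c_0\eps^3N/2}.
\]
By the Cauchy--Schwarz inequality, the original network started in $\cD$ satisfies
\begin{equation}\label{In}
\P\big(\ol X_N(n\eps T)\in\cB\big)\ge\tfrac14e^{-c_0\eps^3N/2}.
\end{equation}

\step{Step 4: The invariant distribution.}
For the stationary process,
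\[
\P\big(\ol X_N(0)\notin\cB,\ \ol X_N(n\eps T)\in\cB\big)=\P\big(\ol X_N(0)\in\cB,\ \ol X_N(n\eps T)\notin\cB\big).
\]
With~\eqref{Out} and~\eqref{In}, this gives
\[
\P(\ol X_N(\infty)\in\cD)\le4n\,e^{-c_0\eps^3N/2},
\]
and~(b) is proved.

Suppose that~(c) fails. Along a subsequence, the distribution of $\ol X_N(\infty)$ then converges to a distribution $\pi$ carried by $\{\ell_2=0\}$. Let $x_0$ have distribution $\pi$, and let $(x(t))$ be the fluid path starting at $\Theta(x_0)$. By stationarity, Skorokhod's representation theorem and Theorem~\ref{ThAv}, $x(t)$ has distribution $\pi$ for each $t>0$.

Almost surely, $\ell_2(t)=0$ for all rational $t>0$, hence for all $t$. The limits of the translates of this path satisfy~\eqref{NoStall}, so $x(t)\to x^*$ by Proposition~\ref{PropEnt}(b). Hence $\pi$ is the Dirac mass at $x^*$, which contradicts~(b). The theorem is proved.\qed

\end{document}
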